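\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\cT}{\mathscr{T}}
\newcommand{\cD}{\mathscr{D}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\modf}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\dual}{D}

\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
\setlength{\parindent}{0pt}
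\setlength{\parskip}{7pt}

\title{Maximal $\tau_d$-rigid pairs from a single $(d+2)$-angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$(d+2)$-angulated category, higher homological algebra,
maximal $d$-rigid object, maximal $\tau_d$-rigid pair}

\begin{abstract}
Let $T$ be an Oppermann--Thomas cluster tilting object of a $2d$-Calabi--Yau
$(d+2)$-angulated category whose indecomposable objects are $d$-rigid.
Jacobsen and J\o rgensen proved that the maximal $d$-rigid objects correspond
bijectively to the maximal $\tau_d$-rigid pairs over the endomorphism algebra
of $T$.

\medskip\noindent
We give a short, self-contained proof.  One $\Hom$ functor, applied to one
$(d+2)$-angle, yields an exact sequence which controls both the bijection and
rigidity.  Quotient categories, ideals of morphisms, and minimal
$(d+2)$-angles are not needed.
\end{abstract}

\maketitle

\setcounter{section}{-1}
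\section{Introduction}

Adachi, Iyama, and Reiten showed that the cluster tilting objects of a
$2$-Calabi--Yau triangulated category are parametrised by the support
$\tau$-tilting pairs over the endomorphism algebra of any one of them, see
\cite[thm.\ 4.1]{AIR}.  Jacobsen and J\o rgensen \cite{JJ2} found a
counterpart for the $(d+2)$-angulated categories of \cite[def.\ 2.1]{GKO}.
The purpose of this note is to simplify their proof.

Fix a field $k$ and an integer $d \geqslant 1$.  Let $\cT$ be a
$(d+2)$-angulated category which is $k$-linear, $\Hom$-finite, and
$2d$-Calabi--Yau, and in which idempotents split.  Write $\Sigma^d$ for its
$d$-suspension and $\Ext^d_{\cT}(X,Y) = \cT(X,\Sigma^d Y)$.

{\bf Rigid objects. }  The following notions are from \cite[def.\ 5.3]{OT} and
\cite[defs.\ 0.2 and 0.3]{JJ2}.

\begin{Definition}
We call $X \in \cT$
\begin{enumerate}
  \item {\em $d$-rigid} if $\Ext^d_{\cT}(X,X) = 0$,
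  \item {\em Oppermann--Thomas cluster tilting} if it is $d$-rigid and each
  $Y \in \cT$ sits in a $(d+2)$-angle
  $X_d \to \cdots \to X_0 \to Y \to \Sigma^d X_d$ with all $X_i$ in $\add X$,
  \item {\em $d$-self-perpendicular} if the objects $Y$ with
  $\Ext^d_{\cT}(X,Y) = 0$ are precisely those in $\add X$,
  \item {\em maximal $d$-rigid} if the objects $Y$ for which $X \oplus Y$ is
  $d$-rigid are precisely those in $\add X$.
\end{enumerate}
\end{Definition}

\begin{ThmA}[{\cite[thm.\ A]{JJ2}}]
Oppermann--Thomas cluster tilting objects are $d$-self-perpendicular, and
$d$-self-perpendicular objects are maximal $d$-rigid.
\end{ThmA}

{\bf Rigid pairs. }  Fix an Oppermann--Thomas cluster tilting object $T$.  Put
$\Gamma = \End_{\cT}(T)$, and let $\cD$ be the essential image of
$F = \cT(T,-) : \cT \to \modf \Gamma$.  By a {\em pair} we mean $(M,P)$ with
$M \in \cD$ and $P \in \proj \Gamma$.  Isomorphisms and direct sums of pairs
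are taken componentwise.

\begin{Definition}[{\cite[defs.\ 0.6 and 0.7]{JJ2}}]
\label{def:pairs}
A pair $(M,P)$ is {\em $\tau_d$-rigid} if $\Hom_\Gamma(M,\tau_d M)$ and
$\Hom_\Gamma(P,M)$ vanish.  It is {\em maximal $\tau_d$-rigid} if the
following hold for all $N \in \cD$ and $Q \in \proj \Gamma$.
\begin{enumerate}
  \item $N \in \add M \Leftrightarrow \Hom_\Gamma(M,\tau_d N) =
  \Hom_\Gamma(N,\tau_d M) = \Hom_\Gamma(P,N) = 0$.
  \item $Q \in \add P \Leftrightarrow \Hom_\Gamma(Q,M) = 0$.
\end{enumerate}
\end{Definition}

\begin{Definition}[{\cite[def.\ 2.7]{JJ2}}]
\label{def:Delta}
Decompose $X \in \cT$ as $X \cong X' \oplus \Sigma^d U$, where $U \in \add T$
and no indecomposable summand of $X'$ lies in $\add \Sigma^d T$.  Put
\[
  \Delta(X) = (FX',FU).
\]
\end{Definition}

By the Krull--Schmidt theorem, $\Delta$ is well defined up to isomorphism and
respects direct sums.  Since $T$ is $d$-rigid, $F$ vanishes on
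$\add \Sigma^d T$, so $FX' \cong FX$.  The main theorem is:

\begin{ThmB}[{\cite[thms.\ B and 3.5]{JJ2}}]
On isomorphism classes, $\Delta$ induces bijections
\begin{enumerate}
  \item from $d$-rigid objects to $\tau_d$-rigid pairs,
  \item from $d$-self-perpendicular objects to maximal $\tau_d$-rigid pairs,
  \item from maximal $d$-rigid objects to maximal $\tau_d$-rigid pairs,
  provided that all indecomposable objects of $\cT$ are $d$-rigid.
\end{enumerate}
\end{ThmB}

{\bf Relation to earlier proofs. }  The proof in \cite{JJ2} starts from the
equivalence $\cT/\add \Sigma^d T \simeq \cD$ of \cite[thm.\ 0.6]{JJ1}.  It
constructs minimal $(d+2)$-angles, and establishes a duality between the ideal
$[\add T]$ and the quotient category, see \cite[lems.\ 2.2 and 2.4]{JJ2}; for
$d = 1$ the duality is due to Palu \cite{P}.  It then splits
$\Ext^d_{\cT}(X,Y)$ into four summands and computes each of them.  Zhou and
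Zhu \cite{ZZ} gave a second proof, through rigidity relative to the ideal
$[\add \Sigma^d T]$, which uses the same equivalence and the same minimal
$(d+2)$-angles.  Their relative theory also applies without the Calabi--Yau
condition, a case not treated here.

We bypass these steps by computing in $\modf \Gamma$ from the outset.  Any
$(d+2)$-angle which resolves $X$ by $\add T$ provides both a projective
presentation of $FX$ and an injective copresentation of $F\Sigma^d X$.  These
give the two ends of an exact sequence
\[
  0 \to \dual\Hom_\Gamma(FY,F\Sigma^d X) \to \Ext^d_{\cT}(X,Y)
  \xrightarrow{F} \Hom_\Gamma(FX,F\Sigma^d Y) \to 0.
\]
The sequence shows that $F$ is full, which makes the equivalence from
\cite{JJ1} unnecessary.  Its end terms contain all four $\Hom$ spaces of
Definition \ref{def:pairs}, because $F\Sigma^d X \cong \tau_d M \oplus \nu P$
when $\Delta(X) = (M,P)$.  The argument uses Calabi--Yau duality only on
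$\add T$, see Remark \ref{rmk:CY}.

What is offered as new is this derivation, not the statements.  Given
\cite[thm.\ 0.6]{JJ1}, the sequence is equivalent to \cite[lem.\ 2.5]{JJ2}.
The copresentation occurs, for minimal $(d+2)$-angles, in the proof of
\cite[lem.\ 2.3]{JJ2}.  Reid \cite[props.\ 3.1 and 3.4]{R} applies a $\Hom$
functor to the same $(d+2)$-angle, expressing the outcome through the ideal
and the quotient; for $d = 1$ see also Plamondon \cite[prop.\ 4.15]{Pl}.
Computing a cokernel by means of the Nakayama functor is a classic device of
Auslander and Reiten, used in \cite[prop.\ 2.4]{AIR} and \cite[sec.\ 2]{ZZ}.

Section \ref{sec:A} recalls the short proof of Theorem A.  The exact sequence
is obtained in Section \ref{sec:sequence}, and Theorem B is deduced in Section
\ref{sec:B}.  Section \ref{sec:example} is an illustration.

\begin{Setup}
The symbols below keep their meaning from now on.
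\begin{description}[align=right,labelwidth=1cm]
  \item[$\dual$] The functor $\Hom_k(-,k)$.
  \item[$\cT$] A category as above.  The Calabi--Yau condition is a natural
  isomorphism $\cT(Y,\Sigma^{2d}X) \cong \dual\cT(X,Y)$.
  \item[$T$] The chosen Oppermann--Thomas cluster tilting object, with
  endomorphism algebra $\Gamma$.
  \item[$F$] The functor $\cT(T,-)$ to the category $\modf \Gamma$ of finite
  dimensional right modules.  Its essential image is $\cD$.
  \item[$\nu$] The Nakayama functor $\dual\Hom_\Gamma(-,\Gamma)$.
  \item[$\tau_d$] The translation $\tau_d M = \Ker(\nu P_d \to \nu P_{d-1})$,
  where $P_\bullet$ is the minimal projective resolution of $M$, see
  \cite[sec.\ 1.4.1]{I}.
\end{description}
\end{Setup}

\begin{Remark}
Besides the Krull--Schmidt property of $\cT$ and $\modf \Gamma$, the proofs
use only the following standard facts.
\begin{enumerate}[label=\textup{(S\arabic*)}]
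  \item\label{S:exact} A $(d+2)$-angle, continued in both directions by powers
  of $\Sigma^d$, becomes exact under $\cT(Z,-)$ and $\cT(-,Z)$ for each
  $Z \in \cT$.  This is \cite[prop.\ 2.5(a)]{GKO} and its dual.
  \item\label{S:Yoneda} (Yoneda.)  The map
  $F : \cT(U,Z) \to \Hom_\Gamma(FU,FZ)$ is bijective for $U \in \add T$ and
  $Z \in \cT$, and $F$ gives an equivalence $\add T \to \proj \Gamma$.
  \item\label{S:nu} (Tensor-$\Hom$ adjunction.)  We have
  $\Hom_\Gamma(N,\nu P) \cong \dual\Hom_\Gamma(P,N)$, naturally in
  $N \in \modf \Gamma$ and $P \in \proj \Gamma$.
  \item\label{S:res} A projective resolution in $\modf \Gamma$ is isomorphic
  to the direct sum of the minimal one and complexes $R \xrightarrow{1} R$,
  each concentrated in two adjacent degrees.
\end{enumerate}
\end{Remark}

\section{Proof of Theorem A}
\label{sec:A}

This is the argument of \cite[thm.\ 1.1]{JJ2}, included to keep the note
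self-contained.

An object $X$ of either kind is $d$-rigid.  So for $Y \in \add X$, the space
$\Ext^d_{\cT}(X,Y)$ vanishes and $X \oplus Y$ is $d$-rigid.  Only the
converses remain.

Let $X$ be Oppermann--Thomas cluster tilting, and let $\Ext^d_{\cT}(X,Y) = 0$.
In a $(d+2)$-angle $X_d \to \cdots \to X_0 \to \Sigma^d Y \to \Sigma^d X_d$
with $X_i \in \add X$, the morphism $X_0 \to \Sigma^d Y$ vanishes.  By
\ref{S:exact} the identity of $\Sigma^d Y$ factors through $\Sigma^d X_d$, so
$Y \in \add X$.

Let $X$ be $d$-self-perpendicular.  If $X \oplus Y$ is $d$-rigid, then
$\Ext^d_{\cT}(X,Y) = 0$, so $Y \in \add X$.  \hfill $\Box$

\section{An exact sequence for $\Ext^d_{\cT}$}
\label{sec:sequence}

The Calabi--Yau condition and \ref{S:Yoneda} give isomorphisms of
$\Gamma$-modules, natural in $U \in \add T$:
\begin{equation}
\label{equ:nu}
  F\Sigma^{2d}U \cong \dual\cT(U,T) \cong \dual\Hom_\Gamma(FU,\Gamma)
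  = \nu FU.
\end{equation}
Given $X \in \cT$, take any $(d+2)$-angle
$T_d \to \cdots \to T_0 \to X \to \Sigma^d T_d$ with $T_i \in \add T$, and
continue it:
\begin{multline}
\label{equ:angle}
  \Sigma^{-d}X \to T_d \to \cdots \to T_0 \xrightarrow{p} X
  \to \Sigma^d T_d \to \cdots \\
  \cdots \to \Sigma^d T_0 \to \Sigma^d X \to \Sigma^{2d}T_d
  \to \Sigma^{2d}T_{d-1}.
\end{multline}
The functor $F$ makes this exact and annihilates the objects $\Sigma^d T_i$.
Using \eqref{equ:nu}, the result therefore breaks into exact sequences
\begin{gather}
\label{equ:proj}
  FT_d \to \cdots \to FT_0 \xrightarrow{Fp} FX \to 0, \\
\label{equ:inj}
  0 \to F\Sigma^d X \to \nu FT_d \to \nu FT_{d-1},
\end{gather}
where the last map is induced by $T_d \to T_{d-1}$.

\begin{Proposition}
\label{pro:sequence}
For all $X,Y \in \cT$ there is an exact sequence
\[
  0 \to \dual\Hom_\Gamma(FY,F\Sigma^d X) \to \cT(X,\Sigma^d Y)
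  \xrightarrow{F} \Hom_\Gamma(FX,F\Sigma^d Y) \to 0.
\]
In particular, $F$ is full.
\end{Proposition}

\begin{proof}
Apply $\cT(-,\Sigma^d Y)$ to the five terms of \eqref{equ:angle} centred at
$X$.  After cancelling $\Sigma^d$ in the first two spaces, we have an exact
sequence
\[
  \cT(T_{d-1},Y) \xrightarrow{\alpha} \cT(T_d,Y) \to \cT(X,\Sigma^d Y)
  \to \cT(T_0,\Sigma^d Y) \xrightarrow{\beta} \cT(T_1,\Sigma^d Y),
\]
hence an exact sequence
$0 \to \Coker \alpha \to \cT(X,\Sigma^d Y) \to \Ker \beta \to 0$.

By \ref{S:Yoneda}, the map $\beta$ is obtained by applying
$\Hom_\Gamma(-,F\Sigma^d Y)$ to $FT_1 \to FT_0$.  So \eqref{equ:proj} gives
$\Ker \beta \cong \Hom_\Gamma(FX,F\Sigma^d Y)$.  The surjection onto
$\Ker \beta$ becomes $f \mapsto Ff$, since $F(fp) = Ff \circ Fp$.

By \ref{S:Yoneda} and \ref{S:nu}, the map $\dual\alpha$ is obtained by
applying $\Hom_\Gamma(FY,-)$ to $\nu FT_d \to \nu FT_{d-1}$.  So
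\eqref{equ:inj} gives
$\dual\Coker \alpha \cong \Ker \dual\alpha \cong \Hom_\Gamma(FY,F\Sigma^d X)$.
\end{proof}

\begin{Lemma}
\label{lem:tau}
If $\Delta(X) = (M,P)$, then $F\Sigma^d X \cong \tau_d M \oplus \nu P$.
\end{Lemma}

\begin{proof}
By \eqref{equ:nu}, the summand $\Sigma^d U$ in Definition \ref{def:Delta}
contributes $\nu P$.  We can therefore assume $X = X'$.

Extend \eqref{equ:proj} to a projective resolution of $M = FX$.  By
\ref{S:res}, the map $FT_d \to FT_{d-1}$ is the direct sum of the
corresponding map in the minimal resolution, a split monomorphism, and a map
$R \to 0$.  Hence $F\Sigma^d X \cong \tau_d M \oplus \nu R$ by
\eqref{equ:inj}.

By \ref{S:Yoneda}, the inclusion of $R$ comes from a split monomorphism
$V \to T_d$ whose composite with $T_d \to T_{d-1}$ is zero.  It factors
through $\Sigma^{-d}X$ by \ref{S:exact}, so $\Sigma^d V$ is a summand of $X$
lying in $\add \Sigma^d T$.  Thus $V = 0$ and $R = 0$.
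\end{proof}

This recovers the formula of \cite[prop.\ 2.8]{JJ2}.

\begin{Corollary}
\label{cor:dim}
If $\Delta(X) = (M,P)$ and $\Delta(Y) = (N,Q)$, then $\Ext^d_{\cT}(X,Y)$ has
the same dimension as
\begin{equation}
\label{equ:four}
  \Hom_\Gamma(N,\tau_d M) \oplus \Hom_\Gamma(P,N) \oplus
  \Hom_\Gamma(M,\tau_d N) \oplus \Hom_\Gamma(Q,M).
\end{equation}
\end{Corollary}

\begin{proof}
Lemma \ref{lem:tau} and \ref{S:nu} give
\[
  \Hom_\Gamma(FY,F\Sigma^d X) \cong
  \Hom_\Gamma(N,\tau_d M) \oplus \dual\Hom_\Gamma(P,N),
\]
and likewise with $X$ and $Y$ interchanged.  Now use Proposition
\ref{pro:sequence}.
\end{proof}

\section{Proof of Theorem B}
\label{sec:B}

The remaining steps are formal.  They follow \cite[sec.\ 3]{JJ2}, with the
fullness of $F$ in place of the quotient equivalence.

\begin{Lemma}
\label{lem:bijection}
The map $\Delta$ is a bijection from isomorphism classes of objects of $\cT$
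to isomorphism classes of pairs.  If $\Delta(X) = (M,P)$ and
$\Delta(Y) = (N,Q)$, then $Y \in \add X$ holds precisely when $N \in \add M$
and $Q \in \add P$.
\end{Lemma}

\begin{proof}
Let $Z$ and $Z'$ be indecomposable objects outside $\add \Sigma^d T$.  Then
$FZ = \Ext^d_{\cT}(T,\Sigma^{-d}Z)$ is non-zero, since $T$ is
$d$-self-perpendicular by Theorem A.  As $F$ is full, $\End_\Gamma(FZ)$ is a
non-zero quotient of the local algebra $\End_{\cT}(Z)$, so $FZ$ is
indecomposable.  If $FZ \cong FZ'$, lift an isomorphism and its inverse to
$f : Z \to Z'$ and $g : Z' \to Z$.  Then $gf$ and $fg$ are non-nilpotent
elements of finite dimensional local algebras, hence invertible, so
$Z \cong Z'$.  Finally, each module in $\cD$ is a direct sum of such modules
$FZ$, because $F$ vanishes on $\add \Sigma^d T$.

So, up to isomorphism, $\Delta$ matches the indecomposable objects outside
$\add \Sigma^d T$ with the pairs $(M,0)$ where $M$ is indecomposable.  By
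\ref{S:Yoneda}, it matches those inside $\add \Sigma^d T$ with the pairs
$(0,P)$ where $P$ is indecomposable.  Each pair is a direct sum of pairs of
these two types, and both claims follow from the Krull--Schmidt theorem.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\Delta(X) = (M,P)$.  By Lemma \ref{lem:bijection}, it suffices to compare
the conditions on $X$ with those on $(M,P)$.

(i): Take $Y = X$ in Corollary \ref{cor:dim}.

(ii): By Lemma \ref{lem:bijection} and Corollary \ref{cor:dim}, the object $X$
is $d$-self-perpendicular if and only if each pair $(N,Q)$ satisfies
\[
  N \in \add M \text{ and } Q \in \add P
  \quad\Leftrightarrow\quad
  \text{the space \eqref{equ:four} is zero.}
\]
The cases $Q = 0$ and $N = 0$ are conditions (i) and (ii) of Definition
\ref{def:pairs}.  Conversely, these two conditions together give the general
case.

(iii): By (ii) and Theorem A, we need only show that a maximal $d$-rigid
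object $X$ is $d$-self-perpendicular.  It is $d$-rigid since $0 \in \add X$,
so $\Ext^d_{\cT}(X,-)$ vanishes on $\add X$.  Conversely, let
$\Ext^d_{\cT}(X,Y) = 0$.  We can assume that $Y$ is indecomposable, hence
$d$-rigid.  The symmetry of \eqref{equ:four} gives $\Ext^d_{\cT}(Y,X) = 0$.
So $X \oplus Y$ is $d$-rigid, and $Y \in \add X$.
\end{proof}

\begin{Remark}
\label{rmk:CY}
The Calabi--Yau condition was used only in \eqref{equ:nu}.  Giving an
isomorphism between additive functors on $\add T$ amounts to giving an
$\End_{\cT}(T)$-equivariant isomorphism between their values at $T$.  So the
proof of Theorem B works if we merely assume an isomorphism of
$\Gamma$-bimodules $\cT(T,\Sigma^{2d}T) \cong \dual\Gamma$.
\end{Remark}

\section{An example}
\label{sec:example}

We illustrate Proposition \ref{pro:sequence} in the $5$-angulated cluster
category of type $A_2$, using the description in \cite[sec.\ 4]{JJ2}.  Here
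$d = 3$, and the indecomposable objects can be labelled $X_i$ with
$i \in \mathbb{Z}/9$ so that
\[
  \Sigma^3 X_i = X_{i-4},
  \qquad
  \cT(X_i,X_j) =
  \begin{cases}
    k & \text{if } j \in \{ i,i+1 \}, \\
    0 & \text{otherwise.}
  \end{cases}
\]
Take $T = X_0 \oplus X_1 \oplus X_2 \oplus X_3$ and put $M_i = FX_i$.  Then
$M_0, \ldots, M_3$ are the indecomposable projectives, $M_4$ is the remaining
indecomposable in $\cD$, and $M_5 = \cdots = M_8 = 0$.  We have
$F\Sigma^3 X_i = 0$ for $0 \leqslant i \leqslant 3$, and the other values are
as follows.
\[
  \renewcommand{\arraystretch}{1.4}
  \begin{array}{c|c|c|c}
    i & \Delta(X_i) & F\Sigma^3 X_i
      & j \text{ with } \Hom_\Gamma(FX_j,F\Sigma^3 X_i) \neq 0 \\ \hline
    4 & (M_4,0) & M_0 \cong \tau_3 M_4 & 0 \\
    5 & (0,M_0) & M_1 \cong \nu M_0 & 0,\ 1 \\
    6 & (0,M_1) & M_2 \cong \nu M_1 & 1,\ 2 \\
    7 & (0,M_2) & M_3 \cong \nu M_2 & 2,\ 3 \\
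    8 & (0,M_3) & M_4 \cong \nu M_3 & 3,\ 4
  \end{array}
\]
The space $\Ext^3_{\cT}(X_i,X_j)$ is one-dimensional if $j = i \pm 4$ and zero
otherwise.  Each of the nine sets $\{ i,j \}$ with $j = i \pm 4$ occurs
exactly once in the table, as Proposition \ref{pro:sequence} requires.  The
object $X_0 \oplus X_3 \oplus X_6$ is $3$-self-perpendicular, and Theorem B
sends it to the maximal $\tau_3$-rigid pair $(M_0 \oplus M_3,M_1)$.

\end{document}
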